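\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gal}{\textnormal{Gal}}
\newcommand{\Hom}{\textnormal{Hom}}
\newcommand{\Sel}{\textnormal{Sel}}
\newcommand{\inv}{\textnormal{inv}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Lie}{\mathfrak{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
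\newtheorem{proposition}{Proposition}[section]

\title{Infinite Cohen-Lenstra Moments from Normal $2$-Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ have index $2$ in a finite group $G'$ generated by the involutions outside $G$. Wood conjectured that if these involutions form more than one conjugacy class, then the expected number of unramified $G$-extensions of a quadratic field with Galois group $G'$ over $\Q$ is infinite. Alberts proved this for $G=Q_8$ and $D_4$. We consider arbitrary $G'$, solvable or not, and let $b$ be the number of these classes lying in a normal $2$-subgroup. If $b\ge1$, we show that a single such extension forces there to be $\gg X(\log X)^{b-1}$ of them over quadratic fields of discriminant up to $X$, over any base number field. So for $b\ge2$ the conjecture is equivalent to the existence of one example. We deduce the conjecture unconditionally for families of extensions of all symmetric and dihedral groups by $2$-groups of arbitrary class.
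\end{abstract}

\section{Introduction}

This paper concerns the nonabelian Cohen-Lenstra moments that are expected to be infinite. For an abelian group $G$ of odd order, the heuristics of \cite{CL} predict the average number of unramified $G$-extensions of a quadratic field. Bhargava \cite{Bh} asked for this average for any finite group $G$, keeping track of the Galois group $G'$ over $\Q$. Writing $\mathcal D_X^\pm$ for the set of quadratic fields with $0<\pm d_k\le X$, it is
\[
E^\pm(G,G')=\lim_{X\to\infty}\frac{\sum_{k\in\mathcal D^\pm_X}\#\{L/k\text{ unramified}:(\Gal(L/k),\Gal(L/\Q))\cong(G,G')\}}{\#\mathcal D^\pm_X}.
\]
This vanishes unless the set $c$ of involutions in $G'-G$ generates $G'$, in which case $G'$ is called a GI-extension of $G$. Wood \cite{W} conjectures that $E^\pm(G,G')=\infty$ for a GI-extension whenever $c$ consists of $n\ge2$ conjugacy classes, and her heuristic gives the order $X(\log X)^{n-1}$ for the numerator.

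The infinite value was established by Bhargava \cite{Bh} for $(S_n,S_n\times C_2)$ with $n=3,4,5$, by Wood \cite{W} for elementary abelian $2$-groups, and by Alberts \cite{A} for $Q_8$ and $D_4$. Alberts also treated $G'=G\times C_2$ assuming a lower bound of Malle type. Later Alberts and Klys \cite{AK} found the asymptotic for $Q_8$, and Klys \cite{Kl} handled the case that $G'$ is a central extension of $\F_2^n$ by $\F_2$. Abelian $2$-groups fall under the work of Fouvry and Kl\"uners \cite{FK} and Smith \cite{Sm} on class groups.

In the second section we state our main theorem, which places no restriction on the composition factors of $G'$. Suppose that $b\ge1$ of the classes in $c$ lie in a normal $2$-subgroup, and let $N$ be the subgroup they generate. We start from one Galois representation in $G'$ with inertia in $c$, which only needs to be surjective modulo $N$. From it we produce
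\[
\gg X(\log X)^{b-1}
\]
unramified $G$-extensions, over any base number field and with explicit dependence on the starting representation. The last section draws the consequences. If $b\ge2$, then either there is no extension to count or $E^\pm(G,G')=\infty$. If $G'=NS_n$ with the transpositions in $c$, then $E^\pm(G,G')=\infty$ unconditionally, for all $n$ when $b\ge2$ and for $3\le n\le5$ when $b=1$. The case $G'=N$ gives every $2$-group, with a lower bound of the conjectured order. We do not prove Wood's conjecture in full, and we prove no upper bound.

Sections 3 to 7 contain the proof. We count twists of the starting representation by cocycles in $N$, as Alberts \cite{A2} proposed and Alberts and O'Dorney \cite{AO} carried out for abelian $N$. We climb the lower central series of $N$, as in Koymans and Pagano \cite{KP}. The difficulty is that auxiliary primes with central inertia, the usual means of correcting a lift, are not allowed. Sections 3 to 5 show that all but boundedly many of the obstructions are equidistributed. Here we use Smith's idea \cite{Sm} of summing over boxes of primes, applied to arithmetic Milnor invariants in the sense of Morishita \cite{Mo}. Section 6 removes the remaining obstructions by a counting version of Shafarevich's shrinking argument \cite[\S9.6]{NSW}, and Section 7 does the final count.

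\section{GI-extensions and seeds}

Fix a number field $F$. We write $\Gamma_F$ for its absolute Galois group, $\Gamma_v$ for a decomposition group at $v$, $\Gamma_T$ for the largest quotient unramified outside $T$, and $|p|$ for the norm of an ideal $p$. Let $G$ have index $2$ in a finite group $G'$, and let $c$ be the set of involutions in $G'-G$.

\begin{definition}
A homomorphism $\phi:\Gamma_F\to G'$ is admissible if the image of every inertia group, archimedean ones included, is trivial or generated by an element of $c$. We write $d(\phi)$ for the norm of the conductor of the character $\Gamma_F\to G'/G$.
\end{definition}

An admissible surjection $\phi$ cuts out an unramified $G$-extension of a quadratic extension of $F$ whose discriminant has norm $d(\phi)$. Each extension comes from boundedly many $\phi$, so it is enough to count homomorphisms.

Let $O_2(G')$ be the largest normal $2$-subgroup of $G'$ and put
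\[
c_0=c\cap O_2(G'),\qquad N=\langle c_0\rangle,\qquad b=\#\{G'\text{-conjugacy classes in }c_0\}.
\]

\begin{definition}
A seed is an admissible $\phi_0$ with $N\phi_0(\Gamma_F)=G'$. For a prime $p$ unramified in $\phi_0$, let $\beta(p)$ be the number of $N$-conjugacy classes in $c_0$ fixed by $\phi_0(\textnormal{Frob}_p)$. Put $\beta(p)=0$ at ramified primes, and
\[
\mathfrak S(\phi_0)=\prod_p\Big(1+\frac{\beta(p)}{|p|}\Big)\Big(1-\frac1{|p|}\Big)^b.
\]
\end{definition}

By Chebotarev's theorem and Burnside's lemma $\beta$ has mean $b$, and the product, ordered by norm, converges to a positive number.

\begin{theorem}\label{main}
Suppose $b\ge1$. For a seed $\phi_0$, let $n(\phi_0,X)$ be the number of admissible surjections $\phi:\Gamma_F\to G'$ with $d(\phi)\le X$ which agree with $\phi_0$ modulo $N$ and are conjugate to $\phi_0$ at each archimedean place. Then
\[
\liminf_{X\to\infty}\frac{n(\phi_0,X)}{X(\log X)^{b-1}}\ge\delta\,\frac{\mathfrak S(\phi_0)}{d(\phi_0)},
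\]
where $\delta>0$ depends only on $F$ and $G'$.
\end{theorem}

\section{Equidistribution of Frobenius elements}

Fix a finite Galois extension $K/F$ with group $Q$, and let $X$ be large in terms of $K$. Call a quantity \emph{negligible} if it is $O(\exp(-(\log X)^\varepsilon))$ for some fixed $\varepsilon>0$. This property survives taking roots and multiplying by $\exp((\log\log X)^{O(1)})$. Implied constants may depend on $F$, on $|Q|$, and on the sizes of the finite $2$-groups and lists of involutions we are given. They depend on $K$ only in this section and in negligible terms.

Fix a large constant $B$ and a small constant $\eta>0$. A \emph{scale} is a power of two $Y\in[X^\eta,X]$. Let $\mathcal K$ be the set of Galois $2$-extensions $L/K$ of degree at most $B$ which ramify at no more than $(\log\log X)^3$ primes, the product of these primes having norm at most $X^B$. Both $\#\mathcal K$ and the discriminants of its members are $X^{O(1)}$.

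\begin{lemma}\label{sieve}
There is a set $\cE$ of at most $\exp((\log X)^{1/5})$ primes of $F$, with $\sum_{p\in\cE}1/|p|\to0$ as $X\to\infty$, for which the following holds. If $L\in\mathcal K$ is unramified over $K$ above $\cE$ and $Y$ is a scale, then the Frobenius classes in $\Gal(L/K)$ of the primes with norm in $(Y,2Y]$ are equidistributed with negligible error.
\end{lemma}

\begin{proof}
We use a large sieve argument as in \cite{DK}. Let $\chi$ be a nontrivial irreducible character of $\Gamma_K$ coming from $\mathcal K$. Put $\chi(\p)=\chi(\textnormal{Frob}_\p)$, or $0$ if $\p$ ramifies in $\chi$ or $|\p|\le B^4$, and extend completely multiplicatively. With $\Delta=\exp(-(\log X)^{1/10})$, call $\chi$ bad if $|\sum_{Y<|\p|\le2Y}\chi(\p)|\ge\Delta Y$ for some scale $Y$.

Since $2$-groups are monomial, for $\chi\ne\chi'$ the function $L(s,\chi\overline{\chi'})$ is a product of entire Hecke $L$-functions. It differs from $\sum\chi(\mathfrak a)\overline{\chi'(\mathfrak a)}|\mathfrak a|^{-s}$ by a factor which is holomorphic and $X^{O(1)}$ on $\text{Re}(s)\ge3/4$. The convexity bound gives
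\[
\sum_{\mathfrak a}\chi(\mathfrak a)\overline{\chi'(\mathfrak a)}e^{-|\mathfrak a|/M}\ll X^CM^{3/4}
\]
for a constant $C$. For $\chi=\chi'$ the sum is $\ll M(\log M)^{O(1)}$. Suppose $n$ characters are bad at the scale $Y$. Raise their sums over primes to the $m$th power and take $M=(2Y)^m$. The Hal\'asz-Montgomery inequality gives
\[
n\Delta^{2m}M^2\ll_m M\big(M(\log X)^{O(1)}+nX^CM^{3/4}\big).
\]
Taking $m$ to be a large constant and summing over scales, there are $\Delta^{-O(1)}$ bad characters.

Let $L_\chi$ be the field cut out by a bad $\chi$. If its discriminant exceeds $\exp((\log X)^{1/3})$, then $L_\chi/K$ ramifies above a prime of $F$ of norm greater than $\exp((\log X)^{1/4})$, and we put one such prime in $\cE$. Otherwise the effective Chebotarev theorem \cite{LO} shows that $\zeta_{L_\chi}$ has a real zero within $O((\log X)^{-9/10})$ of $1$. The zeta function of a field of discriminant $D$ has at most one zero in $[1-1/(4\log |D|),1)$, counted with multiplicity \cite{St}. So this zero belongs to a linear character $\chi_1$ of $\Gal(L_\chi/K)$. Applying the same fact to a compositum shows that $\chi_1$ is the same for all such $\chi$. A fixed character cannot be $\chi_1$ for arbitrarily large $X$, so the largest prime ramified in $\chi_1$ tends to infinity. We put the prime below it in $\cE$. Now a field unramified above $\cE$ has no bad character.
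\end{proof}

Let $\cP(Y)$ be the set of primes $\q$ of $K$ with norm in $(Y,2Y]$ whose underlying prime $q$ of $F$ splits completely in $K$ and is not in $\cE$. Then $\#\cP(Y)\sim Y/\log Y$. Let $\cP$ be the set of all these $q$, for all scales.

\begin{definition}\label{suitable}
A finite set $S$ of places of $F$ is suitable if
\begin{itemize}
\item[(a)] it contains the places dividing $2\infty$ and those ramified in $K$, the $\Gamma_v$ for $v\in S$ generate $Q$, and the primes above $S$ generate the class group of $K$;
\item[(b)] $|S|\le(\log\log X)^2$, $S\cap\cE=\emptyset$, each prime in $S$ has norm at most $X^\eta$, and their product has norm at most $X$.
\end{itemize}
\end{definition}

We fix a suitable $S$ until Section 7, and all estimates will be uniform in $S$. For $v\in S$ choose a set $Z_v\subset\Gamma_v$ of $O(1)$ elements generating the largest quotient of $\Gamma_v$ in which $\Gamma_v\cap\Gamma_K$ is pro-$2$. Let $Z$ be the disjoint union of the $Z_v$, and represent each $\tau\in Q$ by a word $\tilde\tau$ in $Z$, with $\tilde1=1$.

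For $q\in\cP$ choose an inertia element $x_q$ and a Frobenius element $y_q$ generating the maximal pro-$2$ quotient of a decomposition group. Its one relation is $r_q=y_qx_qy_q^{-1}x_q^{-|q|}$. Conjugating by the $\tilde\tau$ gives $x_\q,y_\q,r_\q$ for every prime $\q$ of $K$ above $q$.

Replace each pair $(x_q,y_q)$ by an independent Haar random conjugate under $\Gamma_K$. As $\#\cP(Y)>X^{\eta/2}$ and $\#\mathcal K\le X^{O(1)}$, Hoeffding's inequality shows that some choice has the following property, and we fix it: \emph{for all $L$ and $Y$ as in Lemma \ref{sieve}, the elements $y_\q$ with $\q\in\cP(Y)$ are equidistributed in $\Gal(L/K)$ with negligible error.}

We will average over $\bq=(\q_1,\dots,\q_j)\in\prod\cP(Y_i)$ with $j\ge2$. Choices in which two of the primes in play lie over the same prime of $F$ form a negligible proportion, and we ignore them. A \emph{box} is a pair $\bq^0,\bq^1$, and its corners are the $\bq^\epsilon=(\q_i^{\epsilon_i})_i$ for $\epsilon\in\{0,1\}^j$. Call a function $u(\bq)$ \emph{split} if it is a product of functions with values in $[-1,1]$, each independent of some variable. For real $\Omega$ and split $u$, applying Cauchy-Schwarz $j$ times gives
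\begin{equation}\label{CS}
|\E\,u\Omega|^{2^j}\le\E_{\bq^0,\bq^1}\prod_\epsilon\Omega(\bq^\epsilon).
\end{equation}

\begin{definition}
Write $\bq'=(\q_1,\dots,\q_{j-1})$. A function $\Psi$ is governed if $\Psi(\bq)=\Psi_{\bq'}(y_{\q_j})$, where $\Psi_{\bq'}:\Gamma_K\to\{0,\pm1\}$ factors through a Galois $2$-extension of bounded degree, unramified outside $S$, a fixed bounded subset of $\cP$, and $q_1,\dots,q_{j-1}$. It is odd if for each $\bq'$ there is an iterated commutator $\zeta$ of elements of $\Gamma_K$, among them $x_{\q_1},\dots,x_{\q_{j-1}}$, with $\Psi_{\bq'}(\zeta\sigma)=-\Psi_{\bq'}(\sigma)$ for all $\sigma$. A single element counts as a commutator of length one.
\end{definition}

\begin{lemma}\label{odd}
If $u$ is split and $\Psi$ is governed and odd, then $\E\,u\Psi$ is negligible.
\end{lemma}

\begin{proof}
By \eqref{CS} it is enough to bound the mean over $\q_j$ of $\prod_{\epsilon\in\{0,1\}^{j-1}}\Psi_{\bq'^\epsilon}(y_{\q_j})$. Take the $\zeta$ belonging to $\bq'^0$. For $\epsilon\neq0$ the field of $\Psi_{\bq'^\epsilon}$ is unramified at some $\q_i^0$, so $\zeta$ acts trivially on it. Thus the product changes sign under $\zeta$, and it has mean zero on the Galois group of the compositum. The compositum lies in $\mathcal K$ when $B$ is large, so the $y_{\q_j}$ are equidistributed in this group.
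\end{proof}

\section{Lifts with prescribed local behavior}

Let $H$ be a finite $2$-group of class at most $\nu$ with an action of $Q$. Write $H=H_0=H_1\supseteq H_2\supseteq\cdots$ for its lower central series and $A_j=H_j/H_{j+1}$. A homomorphism from $\Gamma_F$ or $\Gamma_v$ to $H\rtimes Q$ is a \emph{lift} if it induces the natural map to $Q$.

\begin{definition}
A system on $H$ consists of a lift $\psi_v:\Gamma_v\to H\rtimes Q$ for each $v\in S$, a list $g_1,\dots,g_s$ of involutions generating $H$ in which each entry appears at least $\nu+2$ times, and scales $Y_1,\dots,Y_s$.
\end{definition}

Since $H$ is generated by involutions, $\bigoplus A_j$ is a Lie algebra over $\F_2$. We write it additively, and put $A^*=\Hom(A,\F_2)$. Given a system, choose $t_v\in H$ for $v\in S$, and $h_i\in H$ and $\q_i\in\cP(Y_i)$ for $i\le s$, all uniformly and independently. Let $\cA_j$ be the event that the $q_i$ are distinct and there is a lift $\phi_j:\Gamma_F\to(H/H_{j+1})\rtimes Q$, unramified outside $S$ and the $q_i$, with
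\begin{equation}\label{data}
\phi_j|_{\Gamma_v}=t_v\psi_vt_v^{-1}\quad(v\in S),\qquad\phi_j(x_{\q_i})=h_ig_ih_i^{-1}\quad(i\le s).
\end{equation}
Such a lift is unique by Definition \ref{suitable}(a); see Lemma \ref{pres}. Let $\cB_j\subseteq\cA_j$ be the event that all $\phi_j(y_{\q_i})$ lie in $A_j$, and $\cC_j$ the event that they are all trivial. Thus $\cB_j=\cA_j\cap\cC_{j-1}$.

We need two forms of Poitou-Tate duality \cite[\S8.6]{NSW}, for modules killed by $2$.

\begin{itemize}
\item[(D1)] Let $T\supseteq S$ be finite, let $E\to\bar E$ be a surjection of finite groups with kernel $A$, and suppose $\Gamma_T\to\bar E$ is given with a local lifting to $E$ at each $v\in T$. There is an obstruction $o\in H^2_c(\Gamma_T,A)=H^1(\Gamma_T,A^*)^*$, which vanishes exactly when some global lifting is $A$-conjugate to each local one. It is natural in the extension, and compatible with enlarging $T$ using unramified local liftings. Twisting the lifting at $v$ by a cocycle $\mu_v$ adds $\inv_v(\mu_v\cup\alpha)$ to $o(\alpha)$.
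\item[(D2)] \cite[Theorem 1.3]{MS} Let $V$ be a finite module with local conditions and $A$ a submodule. Give $A$ the preimages and $V/A$ the images of these conditions, and give duals the orthogonal conditions. If $\Sel(V)\to\Sel(V/A)$ is onto, then so is $\Sel(V^*)\to\Sel(A^*)$.
\end{itemize}
If the module and $\alpha$ are unramified at $q\in\cP$, the local pairing there is $\inv_q(\mu\cup\alpha)=\alpha(y_\q)(\mu(x_\q))$.

Suppose $\cA_{j-1}$ holds, and put $A=A_j$ and $f_i=\phi_{j-1}(y_{\q_i})\in H/H_j$. Call $f=(f_i)$ \emph{liftable} if each $f_i$ commutes with $h_ig_ih_i^{-1}$ modulo $H_{j+1}$. This is necessary for $\cA_j$, and automatic on $\cC_{j-1}$. If $f$ is liftable, then \eqref{data} and any preimages of the $f_i$ define local liftings of $\phi_{j-1}$. Let $o_j$ be the restriction of their obstruction to
\[
\Sigma=\{\alpha\in H^1(\Gamma_S,A^*):\alpha(y_{\q_i})\text{ vanishes on }[g_i,A_{j-1}]\text{ for all }i\}.
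\]
It does not depend on the preimages. It is also unchanged when the $t_v$ are multiplied by elements of $H_j$ and the $h_i$ by elements of $H_{j-1}$.

\begin{lemma}\label{step}
Condition on the $\q_i$, on the $t_v$ modulo $H_j$, and on the $h_i$ modulo $H_{j-1}$. If $\cA_{j-1}$ holds and $f$ is liftable, the conditional probability of $\cA_j$ is
\[
\frac{|A|^{1-|S|}}{|(A^*)^Q|}\sum_{\alpha\in\Sigma}(-1)^{o_j(\alpha)}.
\]
\end{lemma}

\begin{proof}
Give $A$ the local conditions $0$ at $S$, $\{\mu:\mu(x_{\q_i})\in[g_i,A_{j-1}]\}$ at $q_i$, and unramified elsewhere. The dual Selmer group is $\Sigma$. By (D1), there is a lifting satisfying \eqref{data} for some allowed $t_v,h_i$ exactly when $o_j=0$, and then there are $|\Sel(A)||A|/|A^Q|$ of them. Modulo $H_{j+1}$, the $t_v$ and $h_ig_ih_i^{-1}$ are uniform on a set of size $|A|^{|S|}\prod_i|[g_i,A_{j-1}]|$, and each lifting accounts for $\prod_{v\in S}|A^{\Gamma_v}|$ members of this set. The result follows from the Greenberg-Wiles formula \cite[(8.7.9)]{NSW}, which here reads
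\[
\frac{|\Sel(A)|}{|\Sigma|}=\frac{|A^Q|}{|(A^*)^Q|}\prod_{v\in S}\frac1{|A^{\Gamma_v}|}\prod_i|[g_i,A_{j-1}]|.\qedhere
\]
\end{proof}

The next section proves the following.

\begin{proposition}\label{cancel}
Fix the $t_v$ and $h_i$, and let $j\le\nu+1$. The following means over the $\q_i$ are negligible.
\begin{itemize}
\item[(a)] The mean of $1_{\cB_{j-1}}(-1)^{\sum\chi_i(f_i)}$, where $j\ge2$, $\chi_1,\dots,\chi_s\in A_{j-1}^*$, and $\chi_i\ne\chi_{i'}$ for some $i,i'$ with $g_i=g_{i'}$.
\item[(b)] The mean of $1_{\cA_{j-1}}1_{f=\bar f}\,1_{\alpha\in\Sigma}(-1)^{o_j(\alpha)}$, where $\bar f$ is liftable and $\alpha\in H^1(\Gamma_S,A_j^*)$ is nonzero on $\Gamma_K$.
\end{itemize}
\end{proposition}

Two obstructions escape this proposition. Let $\cC_{j-1}^0\subseteq\cC_{j-1}$ be the event that $o_j$ vanishes on $H^1(Q,A_j^*)$. Let $\cB_j^0\subseteq\cB_j$ be the event that $\sum_{i:g_i=g}\phi_j(y_{\q_i})=0$ for every $g\in H$.

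\begin{corollary}\label{bounds}
For any system and $1\le j\le\nu$ we have $\Pr(\cA_j)\ll|H/H_{j+1}|^{-|S|}$. Up to negligible errors,
\[
\Pr(\cB_j)\ge|A_j|^{-|S|}\Pr(\cC_{j-1}^0),\qquad\Pr(\cC_j)\ge|A_j|^{-s}\Pr(\cB_j^0).
\]
\end{corollary}

\begin{proof}
Average Lemma \ref{step}. There are $\exp(O(|S|))$ classes $\alpha$, so by (b) only those in $H^1(Q,A_j^*)$ contribute, and these always lie in $\Sigma$. Summing over $\bar f$ gives $\Pr(\cA_j)\ll|A_j|^{-|S|}\Pr(\cA_{j-1})$ up to a negligible error, whence the upper bound. Taking $\bar f=1$ gives the bound for $\cB_j$. For the last bound, expand the indicator of $\cC_j$ on $\cB_j$ in characters of $A_j^s$. By (a), only those for which $\chi_i$ is a function of $g_i$ contribute, and their sum is a positive integer multiple of the indicator of $\cB_j^0$.
\end{proof}

\section{Sums over boxes of primes}

We now prove Proposition \ref{cancel}. For $j=1$ we have $o_1(\alpha)=\text{const}+\sum_i\alpha(y_{\q_i})(g_i)$. One of the characters $\sigma\mapsto\alpha(\sigma)(g_i)$ of $\Gamma_K$ is nontrivial, so Lemma \ref{sieve} suffices. From now on $j\ge2$.

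To compare the lifts belonging to different primes we use a presentation. Let $\cG$ be the Galois group over $F$ of the maximal pro-$2$ extension of $K$ unramified outside $S\cup\cP$, and $\cG_K$ its group over $K$. Let $\Lambda$ be the largest quotient of the free profinite group on $Z\sqcup\{x_q:q\in\cP\}$ in which the kernel $\Phi$ of the map to $Q$ is pro-$2$. Any $x_\q$ may replace $x_q$ as a free generator.

\begin{lemma}\label{pres}
The map $\Lambda\to\cG$ is onto. After choosing preimages of the $y_q$, its kernel $R$ is normally generated by the $r_q$ and a set $\cR$ of $O(|S|)$ further elements.
\end{lemma}

\begin{proof}
The image maps onto $Q$. It contains a decomposition group at each place of $K$ above $S$ and an inertia group at each place above $\cP$. These generate $\cG_K$ because the $S$-class group is trivial. As $\Phi$ is free pro-$2$, with coefficients in $\F_2$ we have the exact sequence
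\[
0\to H^1(\cG_K)\to H^1(\Phi)\to H^1(R)^\Phi\to H^2(\cG_K)\to0.
\]
By Kummer theory and Schreier's formula, the first two terms both have dimension $|Q||\cP|+O(|S|)$. Since the $S$-class group is trivial, $H^2(\cG_K)$ embeds in the sum of the local Brauer groups above $S\cup\cP$. The invariant at $\q$ of the class of $\mu\in H^1(R)^\Phi$ is $\mu(r_\q)$. So the $\mu$ killing every $r_\q$ form a space of dimension $O(|S|)$.
\end{proof}

We will choose $j$ of the indices and renumber them as $J=\{1,\dots,j\}$. We fix the other primes and let $\bq=(\q_1,\dots,\q_j)$ vary. Define $\gamma_\bq:\Lambda\to(H/H_{j+1})\rtimes Q$ by \eqref{data} on $Z$ and on $x_{\q_1},\dots,x_{\q_s}$, sending all other $x_q$ to $1$. Then $\cA_{j-1}$ holds exactly when $\gamma_\bq(R)\subseteq A_j$.

Let $\cM$ be the free associative $\F_2$-algebra on letters $\xi_{i,\tau}$ with $i\in J$ and $\tau\in Q$, modulo the monomials in which some index $i$ is repeated. Let $Q$ act by $\tau'\xi_{i,\tau}=\xi_{i,\tau'\tau}$, and write $\xi_i=\xi_{i,1}$. For $I\subseteq J$, let $\cM_I$ be the span of the monomials with index set $I$; a subscript $I$ denotes the component in $\cM_I$. Let $\Lie_I\subseteq\cM_I$ be the span of the Lie monomials. It is a multilinear piece of the free Lie algebra, so $\xi_{i,\tau}\mapsto\tau g_i$ defines $Q$-equivariant maps
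\[
\lambda:\Lie_I\to A_{|I|}
\]
compatible with brackets. Let $U\subseteq\cM^\times$ be generated by the $1+\xi_{i,\tau}$. Define $\rho_\bq:\Lambda\to U\rtimes Q$ by sending each $z\in Z$ to its image in $Q$, $x_{\q_i}$ to $1+\xi_i$ for $i\in J$, and all other $x_q$ to $1$.

Form a group in the same way as $\Lambda$ on $Z\sqcup\{x_1,\dots,x_s\}$. Let $\Lambda^\circ$ be its largest quotient in which the kernel $\Phi^\circ$ of the map to $Q$ has class at most $j$ and exponent dividing a large fixed power of $2$. Then $|\Lambda^\circ|\le\exp(O(|S|^j))$. Let $\theta_\bq:\Lambda\to\Lambda^\circ$ fix $Z$, send $x_{\q_l}$ to $x_l$ for $l\le s$, and kill the other $x_q$. Both $\gamma_\bq$ and $\rho_\bq$ are composites of $\theta_\bq$ with maps independent of $\bq$. Let $\kappa_i$ be the endomorphism of $\Lambda^\circ$ which kills $x_i$ and fixes the other generators.

\begin{definition}
A cell is a level set of the function which assigns to $\bq$ all the values $\kappa_i\theta_\bq(w)$, where $i\in J$ and either $w\in\cR$ or $w=y_{\q_l}$ with $l\le s$, $l\ne i$.
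\end{definition}

The values attached to $i$ do not depend on $\q_i$, so the indicator of a cell is split. There are only $\exp((\log\log X)^{O(1)})$ cells, so we may work on one at a time.

\begin{lemma}\label{cell}
Let $\bq,\tilde\bq$ lie in one cell. Take either $w=\tilde w\in\cR$ and $I=J$, or $w=y_{\q_l}$, $\tilde w=y_{\tilde\q_l}$ and $I=J-\{l\}$. Put $m=\rho_{\tilde\bq}(\tilde w)-\rho_\bq(w)$. Then $m_{I'}=0$ for $I'\subsetneq I$, and $m_I\in\Lie_I$. Moreover $\gamma_\bq(w)^{-1}\gamma_{\tilde\bq}(\tilde w)$ lies in $H_{|I|}/H_{j+1}$ and has class $\lambda(m_I)$ in $A_{|I|}$.
\end{lemma}

\begin{proof}
The element $\pi=\theta_\bq(w)^{-1}\theta_{\tilde\bq}(\tilde w)$ of $\Phi^\circ$ is killed by $\kappa_i$ for all $i\in I$. The group $\Phi^\circ$ is generated by words in $Z$ and the $\tilde\tau x_l\tilde\tau^{-1}$, and its $n$th lower central quotient is spanned by commutators of length $n$ in these. The operator $\prod_{i\in I}(1-\kappa_i)$ fixes the commutators involving every $i\in I$ and kills the rest. If $\pi\in\Phi^\circ_n$, this operator fixes its class. By induction $\pi\in\Phi^\circ_{|I|}$, and modulo $\Phi^\circ_{|I|+1}$ it is a product of commutators involving each $i\in I$ once. Now map $\pi$ to $U$ and to $H/H_{j+1}$.
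\end{proof}

Since $\gamma_\bq(r_{\q_l})=[\gamma_\bq(y_{\q_l}),\gamma_\bq(x_{\q_l})]$, the lemma shows that $\cA_{j-1}$ and $\cB_{j-1}$ are unions of cells. Fix a cell $C\subseteq\cA_{j-1}$ and a value $\bar f$ taken by $f$ on $C$. On $C$ we have $\bar f_l^{-1}f_l\in A_{j-1}$, and this is zero for $l>j$.

Consider a box with all corners in $C$. Define $\rho_\square$ like $\rho_\bq$, but sending both $x_{\q_i^0}$ and $x_{\q_i^1}$ to $1+\xi_i$. Expanding products gives
\begin{equation}\label{expand}
\rho_\square(w)_I=\sum_{\epsilon\in\{0,1\}^I}\rho_{\bq^\epsilon}(w)_I\qquad(w\in\Phi),
\end{equation}
where the primes with index outside $I$ are immaterial. An even number of equal terms sum to zero. So Lemma \ref{cell} gives, for $w\in\cR$,
\begin{equation}\label{boxR}
\rho_\square(w)-1\in\Lie_J,\qquad\lambda(\rho_\square(w)-1)=\sum_\epsilon\gamma_{\bq^\epsilon}(w).
\end{equation}
Likewise, for $i\in J$ and $e\in\{0,1\}$, we have $\rho_\square(y_{\q_i^e})\equiv1+\omega_i^e$ modulo monomials involving the index $i$, where
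\begin{equation}\label{boxy}
\omega_i^e\in\Lie_{J-\{i\}},\qquad\lambda(\omega_i^e)=\sum_{\epsilon_i=e}\bar f_i^{-1}f_i(\bq^\epsilon),\qquad\rho_\square(r_{\q_i^e})=1+[\xi_i,\omega_i^e].
\end{equation}
Hence $\rho_\square$ factors through $\cG$ modulo $1+\Lie_J$. Setting all $\xi_{j,\tau}=0$ gives quotients $\cM'$ and $U'$, and a Galois representation
\[
\rho':\cG\to U'\rtimes Q.
\]
It depends only on the $\q_i^e$ with $i<j$, and is unramified outside $S$ and the primes below them. It maps $\Gamma_v$ into $Q$ for $v\in S$, and $\rho'(y_{\q_j^e})=1+\omega_j^e$. The group $U'$ has class at most $j-1$.

Extend each $\lambda$ linearly to $\cM_I$. For $\chi\in(A_{j-1}^*)^s$ put $\Omega_\chi=1_C\cdot(-1)^{\sum\chi_l(\bar f_l^{-1}f_l)}$.

\begin{lemma}\label{recip}
There are linear maps $P_i:\cM_{J-\{j\}}\to\cM_{J-\{i\}}$, depending only on $j$ and $Q$, with the following property. Put $\ell=\chi_j\lambda+\sum_{i<j}\chi_i\lambda P_i$. For fixed $\bq^0$, the function $\bq^1\mapsto\prod_\epsilon\Omega_\chi(\bq^\epsilon)$ is a split function times the governed function $\Psi'$ given by
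\[
\sigma\mapsto(-1)^{\ell(\rho'(\sigma)_{J-\{j\}})},
\]
where we take $\Psi'=0$ if $\rho'$ does not factor through $\cG$.
\end{lemma}

\begin{proof}
Take a box in $C$ and put $\omega_i=\omega_i^0+\omega_i^1$. The obstruction in $H^2(K,\Lie_J)$ to lifting $\rho_\square$ modulo $1+\Lie_J$ vanishes above $S$, where this representation of $\Gamma_K$ is locally trivial. Its other invariants are read from \eqref{boxy}. They sum to zero, so
\[
\sum_{i,\tau}[\xi_{i,\tau},\tau\omega_i]=0.
\]
Thus the coefficients of $\sum_{i,\tau}(\tau\omega_i)\xi_{i,\tau}$ are invariant under cyclic rotation of monomials. Rotating until the index $j$ comes last expresses $\omega_i$ as $P_i\omega_j$. By \eqref{boxy}, the exponent in $\prod_\epsilon\Omega_\chi(\bq^\epsilon)$ is $\sum_{i\in J}\chi_i\lambda(\omega_i)=\ell(\omega_j^0)+\ell(\omega_j^1)$. The second term gives $\Psi'$. The first is independent of $\q_j^1$, and the indicator that all corners lie in $C$ is split in $\bq^1$.
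\end{proof}

\begin{proof}[Proof of Proposition \ref{cancel}(a)]
Brackets of the $g_l$ span $A_{j-1}$, and each entry of the list appears at least $\nu+2$ times. So we can choose distinct indices $1,\dots,j-1$, other than $i$ and $i'$, with
\[
(\chi_i-\chi_{i'})\big([g_1,[g_2,\dots,g_{j-1}]]\big)\ne0.
\]
Take either $i$ or $i'$ as the $j$th index. The two resulting functionals $\ell$ differ by $(\chi_i-\chi_{i'})\lambda$, so one of them is nonzero on $[\xi_1,[\xi_2,\dots,\xi_{j-1}]]$. For that choice $\Psi'$ is odd, with $\zeta$ the corresponding commutator of $x_{\q_1^1},\dots,x_{\q_{j-1}^1}$. By \eqref{CS} and Lemmas \ref{recip} and \ref{odd}, $\E\,\Omega_\chi$ is negligible for every cell in $\cB_{j-1}$.
\end{proof}

We turn to (b), and write $A=A_j$. As $\alpha$ is nonzero on $\Gamma_K$ and the $S$-class group is trivial, $\alpha(\sigma_0)\neq0$ for some $\sigma_0$ in a decomposition group of $K$ above $S$. Choose the indices $1,\dots,j$ so that
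\begin{equation}\label{choice}
\alpha(\sigma_0)\big([g_1,[g_2,\dots,g_j]]\big)=1.
\end{equation}
Let $\Omega$ be the function in (b) multiplied by $1_C$, and consider a box whose corners lie in its support. Then $\lambda(\omega_i^e)=0$ by \eqref{boxy}.

The kernel of $U\to U'$ is $1+\bigoplus_{I\ni j}\Lie_I$. Push it out along $\lambda:\Lie_J\to A$ to get
\[
V=V_0\oplus A,\qquad V_0=\bigoplus_{j\in I\subsetneq J}\Lie_I.
\]
This is a module over the skew group ring $\cM'[Q]$, with each letter acting by its bracket. It is graded by subsets of $J$, with $A$ in degree $J$. Through $\rho'$ it is a Galois module.

\begin{lemma}\label{extend}
The class $\alpha$ is the image of a class $\tilde\alpha\in H^1(F,V^*)$ which is unramified outside $S$.
\end{lemma}

\begin{proof}
Give $V$ the local conditions $0$ at $S$ and unramified elsewhere. The induced condition on $A$ is $0$ at $v\in S$, where $A$ is a direct summand of $V$. At $\q_i^e$ with $i<j$ it requires $\mu(x_{\q_i^e})\in A\cap[\xi_i,V]\subseteq[g_i,A_{j-1}]$. Elsewhere it is the unramified condition. Hence $\alpha\in\Sel(A^*)$, and by (D2) it suffices to lift each class in $\Sel(V/A)$ to $\Sel(V)$.

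Let $\bar\mu$ be a cocycle representing such a class, and identify $V/A$ with $V_0$. Let $\mu:\Lambda\to V$ be the cocycle with the same values as $\bar\mu$ on the free generators, among which we take the $x_{\q_i^e}$. It agrees with a coboundary on each $Z_v$. It takes $x_{\q_i^e}$ into $[\xi_i,V]$ for $i<j$, and it kills the other $x_q$. So it defines a class in $\Sel(V)$ provided that it kills $R$.

At $q\in\cP$, the cocycle $\bar\mu$ lifts to a local cocycle with values in $V$. On $x_q$ and $y_q$ this differs from $\mu$ by elements of $A$. The local action on $A$ is trivial and $r_q$ has even exponent sums, so $\mu(r_q)=0$.

For $w\in\cR$ write $\mu(w)=\sum_zD_z(w)\mu(z)$. Here $z$ runs over $Z$ and the $x_{\q_i^e}$ with $i<j$, and the Fox derivative $D_z:\Lambda\to\cM'[Q]$ is the cocycle for $\rho'$ with value $1$ at $z$ and $0$ at the other generators. If $z=x_{\q_i^e}$, the components of $D_z(w)$ involving $i$ annihilate $\mu(z)$. Consider any other component, with index set $I\ne\emptyset$. As in \eqref{expand}, it is the sum over $\epsilon\in\{0,1\}^I$ of the same component computed for the single corner $\bq^\epsilon$, where we take $\epsilon_i=e$ if $z=x_{\q_i^e}$. Each summand is determined by $\kappa_j\theta_{\bq^\epsilon}(w)$, because $\cM'[Q]\rtimes U'$ has class at most $j$ and bounded exponent. So the summands are equal, and their sum is zero. Only the components in $\F_2[Q]$ remain, and so $\mu(w)\in V_0$. Since $\bar\mu(w)=0$, we conclude that $\mu(w)=0$.
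\end{proof}

\begin{proof}[Proof of Proposition \ref{cancel}(b)]
Let $\rho^\sharp:\Lambda\to V\rtimes(U'\rtimes Q)$ be induced by $\rho_\square$. It kills every $r_q$, as $\lambda[\xi_i,\omega_i^e]=[g_i,\lambda(\omega_i^e)]=0$. Modulo $A$ it is a Galois representation, and its values on the local generators give local liftings. Let $o_\square$ be their obstruction. In the same way each $\gamma_{\bq^\epsilon}$ kills every $r_q$, and gives the local liftings which define $o_j$ at that corner.

Form the fiber product over $Q$ of the targets of these $2^j+1$ maps, and divide by the kernel of the sum $A^{2^j+1}\to A$. By \eqref{boxR}, the resulting map from $\Lambda$ kills $R$, so its obstruction vanishes. By naturality, the sum of $o_j(\alpha)$ over the corners equals $o_\square(\alpha)$.

The image of $o_\square$ under $A\to V$ is the obstruction to lifting $\rho'$ to $V\rtimes(U'\rtimes Q)$ with the local liftings given by $\rho^\sharp$. Write these as $\mu_v\rho'$. As $\rho'$ is itself a global lifting, $o_\square(\alpha)=\sum_v\inv_v(\mu_v\cup\tilde\alpha)$. Now $\mu_v$ is zero on $S$ and unramified at $\q_i^e$ for $i<j$, while at $\q_j^e$ it sends $x_{\q_j^e}$ to $\xi_j$. Therefore
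\[
\prod_\epsilon\Omega(\bq^\epsilon)=\Psi(y_{\q_j^0})\Psi(y_{\q_j^1}),\qquad\text{where }\Psi(\sigma)=(-1)^{\tilde\alpha(\sigma)(\xi_j)}.
\]
We choose the cocycle $\tilde\alpha$ in terms of the $\q_i^e$ with $i<j$ alone, and put $\Psi=0$ when $\rho'$ or $\tilde\alpha$ does not exist. For fixed $\bq^0$ this defines a governed function of $\bq^1$.

It is odd. Let $\zeta=[x_{\q_{j-1}^1},[\dots,[x_{\q_1^1},\sigma_0]]]$. Both $\sigma_0$ and $\zeta$ lie in $\ker\rho'$, on which $\tilde\alpha$ is an equivariant homomorphism. So $\tilde\alpha(\zeta\sigma)=\tilde\alpha(\zeta)+\tilde\alpha(\sigma)$, and $\tilde\alpha(\zeta)(\xi_j)=1$ by \eqref{choice}.

By \eqref{CS}, it remains to bound $\E\,u1_C1_{f=\bar f}\Psi$ for split $u$. The function $1_C1_{f=\bar f}$ is the average of the $\Omega_\chi$. Apply \eqref{CS} again, to $\Omega_\chi\Psi$. By Lemma \ref{recip} we are left with means of the form $\E\,u'\Psi'\Psi$ with $u'$ split. The commutator $\zeta$ has length $j$, while $\Psi'$ factors through a group of class at most $j-1$. So $\Psi'\Psi$ is still odd, and Lemma \ref{odd} finishes the proof.
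\end{proof}

\section{Shrinking}

Corollary \ref{bounds} does not tell us how often the remaining obstructions vanish. We get around this by treating many systems on $N$ at once, arranged so that these obstructions are polynomial in a parameter.

Let $Q$ act on $N=\langle c_0\rangle$, and let $\nu$ be the class of $N$. For a finite $\F_2$-vector space $W$, let $\mathcal T(W)$ be the space of polynomial functions $a:W\to\F_2$ of degree at most $2$ with $a(0)=0$. For $x\in N$, let $x^a\in N^W$ be the function equal to $x$ where $a=1$ and to $1$ elsewhere. Put
\[
N(W)=\langle x^a:x\in N,\ a\in\mathcal T(W)\rangle\subseteq N^W.
\]
This group has class at most $\nu$, carries an action of $Q$, and is generated by the $g^a$ with $g\in c_0$. It is contravariant in $W$, and equals $N$ when $W$ is a line.

Consider a system on $N(W)$ whose list contains $g^a$ once for each triple $(g,a,n)$ with $g\in c_0$, $0\ne a\in\mathcal T(W)$ and $1\le n\le\nu+2$. We call it \emph{full}, and write $a_i$ for the polynomial at the index $i$. For a nonzero subspace $W'\subseteq W$ we get a system on $N(W')$ by restricting all functions and discarding the indices with $a_i|_{W'}=0$. Restriction also carries the random choices for $W$ to those for $W'$. Put $p_j(W')=|N(W')/N(W')_{j+1}|^{-|S|}$.

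\begin{lemma}\label{transfer}
Let $0\ne W''\subseteq W'\subseteq W$. Suppose an event $\mathcal X'\subseteq\cA_j(W')$ implies an event $\mathcal X''$ of the system for $W''$. If $\Pr(\mathcal X')\gg p_j(W')$, then $\Pr(\mathcal X'')\gg p_j(W'')$.
\end{lemma}

\begin{proof}
Put $H=N(W')$ and $\bar H=N(W'')$. A linear projection $W'\to W''$ gives a section of $H\to\bar H$. Since $g^{a+a'}=g^ag^{a'}$ for $g\in c_0$, it follows that the kernel $M$ is normally generated by the $g^a$ with $a|_{W''}=0$. So $D=H\times_{\bar H}H$ is generated by the $(g_i,g_i)$ for retained indices, together with $(g_i,1)$ and $(1,g_i)$ for discarded ones. With the diagonal local lifts and the same scales, this list is a system on $D$.

The section also gives $M\cap H_{j+1}=[M,H,\dots,H]$, with $j$ copies of $H$. Hence $D_{j+1}=D\cap(H_{j+1}\times H_{j+1})$, and $D/D_{j+1}$ is the fiber square of $H/H_{j+1}$ over $\bar H/\bar H_{j+1}$.

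Let $\mathcal F$ denote the random choices for $W''$. Two copies of the choices for $W'$, independent given $\mathcal F$, give the data \eqref{data} for $D$ with the correct distribution. If $\cA_j$ holds for both copies, the two lifts agree in $\bar H/\bar H_{j+1}$ by uniqueness, so $\cA_j$ holds for $D$. Cauchy-Schwarz and the upper bound in Corollary \ref{bounds} now give
\[
\Pr(\mathcal X')^2\le\Pr(\mathcal X'')\,\E\big[\Pr(\cA_j(W')\mid\mathcal F)^2\big]\ll\Pr(\mathcal X'')\frac{p_j(W')^2}{p_j(W'')}.\qedhere
\]
\end{proof}

\begin{lemma}\label{warning}
Let $m\ge1$, and suppose $\dim W'$ is large in terms of $m$, $N$ and $|Q|$. Every outcome in $\cB_j(W')$ lies in $\cB_j^0(W'')$ for some subspace $W''\subseteq W'$ of dimension $m$. Every outcome in $\cC_{j-1}(W')$ lies in $\cC_{j-1}^0(W'')$ for some such subspace.
\end{lemma}

\begin{proof}
Let $\iota$ vary over $\Hom(\F_2^m,W')$, and put $\bar H=N(\F_2^m)$. We claim that for $x\in N(W')$, any $\F_2$-valued function of $x\circ\iota\in\bar H$ is a polynomial in $\iota$ of degree bounded in terms of $\bar H$. Indeed $g^{a\circ\iota}$ is a product of fixed involutions $h\in\bar H$ raised to exponents $e(\iota)$ of degree at most $2$. So in $\F_2[\bar H]$ the element $x\circ\iota$ is a product of factors $1+e(\iota)(h-1)$. The augmentation ideal is nilpotent, which proves the claim.

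On $\cB_j(W')$, represent $\phi_j(y_{\q_i})$ by $\tilde f_i\in N(W')_j$. We impose the equations
\[
\sum_i1_{g_i\circ\iota=h}\,(\tilde f_i\circ\iota)=0\quad\text{in }\bar H_j/\bar H_{j+1},\qquad h\in\bar H.
\]
On $\cC_{j-1}(W')$, write $o_j$ on cocycles of $Q$ as $\alpha\mapsto\sum_{\tau\in Q}\alpha(\tau)(z_\tau)$ with $z_\tau\in N(W')_j$. We impose $z_\tau\circ\iota=1$ for all $\tau$. In either case the image of an injective solution is a subspace of the required kind; in the second case this is the naturality in (D1).

The number and the degrees of the equations are bounded independently of $W'$, and $\iota=0$ is a solution. By Warning's second theorem, the solutions make up a proportion at least $2^{-d}$ of all $\iota$, where $d$ is the sum of the degrees. The maps which are not injective make up a proportion at most $2^{m-\dim W'}$.
\end{proof}

\begin{proposition}\label{shrink}
There is a space $W$, depending only on $N$ and $|Q|$, such that for every suitable $S$ and every full system on $N(W)$, some $w\in W-\{0\}$ satisfies
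\[
\Pr\big(\cA_\nu(\langle w\rangle)\big)\gg|N|^{-|S|}.
\]
\end{proposition}

\begin{proof}
Suppose $\Pr(\cC_{j-1}(W'))\gg p_{j-1}(W')$, as is true for $j=1$ and $W'=W$. There are boundedly many subspaces. So Lemma \ref{warning}, the pigeonhole principle and Lemma \ref{transfer} give a smaller space $W''$ with $\Pr(\cC^0_{j-1}(W''))\gg p_{j-1}(W'')$. Then $\Pr(\cB_j(W''))\gg p_j(W'')$ by Corollary \ref{bounds}. The same steps give $W'''\subset W''$ with $\Pr(\cB_j^0(W'''))\gg p_j(W''')$, and hence $\Pr(\cC_j(W'''))\gg p_j(W''')$. Choose the $2\nu$ successive dimensions backwards, starting from a final dimension of $1$.
\end{proof}

\section{Counting unramified extensions}

We now prove Theorem \ref{main}. Let $K$ be the field cut out by the seed, and identify $Q$ with $\phi_0(\Gamma_F)$, acting on $N$ by conjugation. Fix $W$ as in Proposition \ref{shrink}, and a set $S_0$ satisfying Definition \ref{suitable}(a). For large $X$ it is disjoint from $\cE$. We will choose $S$ and a full system at random, in such a way that no single lift is too likely.

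\emph{The set $S$.} Let $\mathcal Q$ be the set of odd primes $p\notin\cE$, unramified in $K$, with $|N|\le|p|\le X^\eta$. Independently declare each $p\in\mathcal Q$ \emph{active} with probability $2\beta(p)/(|p|+\beta(p))$, and give each active prime a uniformly random linear form $a_p$ on $W$. Let $S$ consist of $S_0$ and the active primes. For $w\ne0$, let $\m_w$ be the product of the active primes with $a_p(w)=1$. For a product $\m$ of distinct primes of $\mathcal Q$,
\begin{equation}\label{mprob}
\Pr(\m_w=\m)=\frac1{\Pi|\m|}\prod_{p\mid\m}\beta(p),\qquad\Pi=\prod_{p\in\mathcal Q}\Big(1+\frac{\beta(p)}{|p|}\Big)\gg\mathfrak S(\phi_0)(\log X)^b.
\end{equation}
The number of active primes has mean $O(\log\log X)$, and the logarithm of the norm of their product has mean $O(\eta\log X)$. So for small $\eta$, with probability at least $1/2$ the set $S$ is suitable and this norm is at most $X^{\sqrt\eta}$. Call such a choice \emph{good}.

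\emph{The local lifts.} At $v\mid2\infty$ let $\psi_v$ be the map $\Gamma_v\to Q$. At the other inactive $v\in S_0$, take a uniformly random lift agreeing with this map on the inertia group $I_v$. Such lifts are parametrized by $N(W)^{I_v}$.

At an active $p$, let $x$ be a generator of tame inertia, $y$ a Frobenius element, and $\sigma=\phi_0(y)$. There are $\beta(p)|N|$ pairs $(g,f)\in c_0\times N$ for which $f\sigma$ commutes with $g$. Choose one uniformly. Also choose $e$ uniformly in the subgroup of $N(W)$ of functions trivial on $\{a_p=1\}$. Put
\[
\psi_p(x)=g^{a_p},\qquad\psi_p(y)=f^{a_p}e\,\sigma.
\]
These commute at every point of $W$, so they define a lift.

Evaluate at $w\ne0$, and let $a$ be a linear form with $a(w)=1$. If $a_p(w)=0$ then $e(w)$ is uniform in $N$, since the subgroup contains $z^{(1+a_p)a}$ for every $z\in N$. Likewise $N(W)^{I_v}$ maps onto $N^{I_v}$. So at an odd $v\in S$ not dividing $\m_w$, the lift $t_v\psi_vt_v^{-1}$ evaluated at $w$ is uniform among the lifts which are $N$-conjugate on inertia to $\Gamma_v\to Q$. There are $[N:N^{I_v}]\,|N^{I_v}|=|N|$ of these. At $p\mid\m_w$ it is uniform among $\beta(p)|N|$ lifts. Hence, given $S$ and the $a_p$, any one family of local lifts to $N\rtimes Q$ occurs with probability
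\begin{equation}\label{locprob}
\ll|N|^{-|S|}\prod_{p\mid\m_w}\beta(p)^{-1}.
\end{equation}

\emph{The scales.} By symmetry, the number $s'$ of indices with $a_i(w)=1$ is the same for all $w\ne0$. Given a good choice, choose $(Y_i)$ uniformly among the tuples of powers of two in $[X^{1/(2s')},X^{2/s'}]$ satisfying
\begin{equation}\label{size}
X/C\le|\m_w|\prod_{a_i(w)=1}2Y_i\le X\qquad\text{for all }w\ne0,
\end{equation}
where $C$ is a large constant. These are scales once $\eta\le1/(2s')$.

Polynomials of degree at most $2$ take arbitrary values on any four points of $W$. So the values of a uniform $a\in\mathcal T(W)$ at any three nonzero points are independent. It follows that the vectors $(a_i(w'))_i\in\{0,1\}^s$ for $w'\ne0$ are linearly independent over $\R$, and that those with $w'\ne w$ remain so on the coordinates with $a_i(w)=0$.

Take logarithms in \eqref{size}. If all $\m_w$ were trivial, $\log Y_i=(\log X)/s'$ would be within $O(1)$ of a solution. So for small $\eta$ the first independence gives $\gg(\log X)^{s-|W|+1}$ solutions. By the second, only $O((\log X)^{s-s'-|W|+2})$ of them have given values of $Y_i$ at the indices with $a_i(w)=1$. Thus, given $S$ and the $a_p$, any one tuple of primes $\q_i$ at these indices occurs with probability
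\begin{equation}\label{qprob}
\ll(\log X)^{1-s'}\prod_{a_i(w)=1}\frac{\log X}{Y_i}\ll\frac{|\m_w|\log X}X.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{shrink} to each good choice and each resulting system. For some $w\ne0$ we obtain
\[
\E\big[1_{\text{good}}\,|N|^{|S|}\,1_{\cA_\nu(\langle w\rangle)}\big]\gg1.
\]
On this event we have a lift $\phi_\nu:\Gamma_F\to N\rtimes Q$. Its ramification determines $\m_w$, and determines the tuple of $\q_i$ with $a_i(w)=1$ up to $O(1)$ possibilities. Given $S$ and the $a_p$, the local lifts are independent of the $\q_i$. So by \eqref{mprob}, \eqref{locprob} and \eqref{qprob}, any one lift contributes $O(\log X/(\Pi X))$ to the expectation. The number of distinct lifts is therefore
\[
\gg\frac{\Pi X}{\log X}\gg\mathfrak S(\phi_0)X(\log X)^{b-1}.
\]

Compose them with the multiplication map $N\rtimes Q\to G'$. This gives distinct homomorphisms $\phi$ agreeing with $\phi_0$ modulo $N$. At the primes dividing $\m_w$ and at the $q_i$, inertia is generated by an element of $c_0$. At every other place, including the archimedean ones, $\phi$ is conjugate to $\phi_0$ on inertia. So $\phi$ is admissible, and $d(\phi)\le d(\phi_0)X$ by \eqref{size}. The image of $\phi$ contains an $N$-conjugate of every element of $c_0$. These generate $N$ modulo its Frattini subgroup, so they generate $N$, and $\phi$ is onto. Replacing $X$ by $X/d(\phi_0)$ proves the theorem, since none of the constants in the lower bound depends on $K$.
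\end{proof}

\section{Families with infinite expected number}

In this section $G'$ is a GI-extension of $G$, and $F=\Q$ unless stated otherwise. A seed has sign $+$ if it kills complex conjugation, and sign $-$ otherwise. Any admissible surjection is a seed, so Theorem \ref{main} gives the following.

\begin{corollary}\label{law}
Suppose $b\ge2$ and fix a sign. The following are equivalent:
\begin{enumerate}
\item There is a seed of that sign.
\item Some quadratic field of that sign has an unramified $G$-extension with pair of Galois groups $(G,G')$.
\item The number of such extensions with $|d_k|\le X$ is $\gg X(\log X)^{b-1}$.
\item $E^\pm(G,G')=\infty$.
\end{enumerate}
\end{corollary}

For the trivial GI-extension $G'=G\times C_2$ we have $b\ge2$ exactly when $O_2(G)\ne1$. For these groups, one example replaces the hypothesis of Malle type in \cite{A}.

\begin{corollary}
Let $G\ne1$ be a $2$-group. Then $E^\pm(G,G')=\infty$. More generally, let $F$ be any number field, and let $f(k)$ count the unramified extensions of a quadratic extension $k/F$ with pair of Galois groups $(G,G')$. For each integer $r\ge1$, the sum of $f(k)^r$ over $k$ of given signature with discriminant of norm at most $X$ is $\gg X(\log X)^{b^r-1}$.
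\end{corollary}

\begin{proof}
Here $c_0=c$ and $N=G'$. As $G'$ is not cyclic, $b\ge2$. A quadratic character with the given signature and values in $\langle g\rangle$, for any $g\in c$, is a seed. This settles $r=1$. In general, apply that case to the subgroup of $(G')^r$ generated by $c^r$. It maps onto each factor, and $c^r$ consists of at least $b^r$ of its classes.
\end{proof}

These are the orders of growth predicted over $\Q$ by Wood \cite{W} for $r=1$ and by Klys \cite{Kl} for all $r$. We now turn to groups which are not nilpotent.

\begin{theorem}\label{families}
Suppose $G'=NQ$ for a subgroup $Q$. Then $E^\pm(G,G')=\infty$ for both signs in each of the following cases:
\begin{itemize}
\item[(a)] $b\ge2$ and $Q$ is generated by two elements of $c$;
\item[(b)] $b\ge2$ and $Q\cong S_n$ for some $n\ge2$, with the transpositions in $c$;
\item[(c)] $b=1$ and $Q\cong S_n$ for $n=3$, $4$ or $5$, with the transpositions in $c$.
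\end{itemize}
\end{theorem}

\begin{proof}
In (a), $Q$ is dihedral with rotation subgroup $Q\cap G$. There are real and imaginary quadratic fields with an ideal class of any given order \cite{Y}, and class field theory turns these into seeds. In (b), there are $S_n$-fields of degree $n$ with squarefree discriminant and any given signature \cite{Ke}. Those with no complex place and those with one complex place give seeds of the two signs. In both cases Corollary \ref{law} applies.

In (c), $Q\cap N$ is trivial unless $n=4$ and it is the normal four-group, and then we replace $Q$ by $S_3$. So distinct seeds with image $Q$ are distinct modulo $N$. By Theorem \ref{main}, it suffices to show that $\sum\mathfrak S(\phi_0)/d(\phi_0)$ diverges over these seeds of each sign. By \cite{DH} and \cite[Theorem 1.4]{Bh}, the number of them with $d=d(\phi_0)\le Y$ is asymptotic to a positive multiple of $Y$.

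The field $K$ has absolute discriminant $d^{n!/2}$. For a small constant $\varepsilon$, a zero of $\zeta_K$ in $[1-\varepsilon/\log d,1)$ is a zero of the zeta function of its quadratic subfield \cite{St}. By the Landau-Page theorem this happens for at most one $d\in(Y,2Y]$, and one value of $d$ accounts for $o(Y)$ seeds. For the other seeds, the Chebotarev theorem of Thorner and Zaman \cite[Theorem 1.1]{TZ} counts primes up to $x\ge d^C$ in each class with relative error $O(e^{-\varepsilon'\log x/\log d}+e^{-\varepsilon'\sqrt{\log x}})$, for constants $C,\varepsilon'>0$. Partial summation gives $\sum_{p>d^C}(\beta(p)-1)/p=O(1)$. Hence
\[
\mathfrak S(\phi_0)\gg\prod_{p\le d^C}\Big(1-\frac1p\Big)\gg\frac1{\log d}.
\]
The range $Y<d\le2Y$ thus contributes $\gg1/\log Y$, and the sum diverges.
\end{proof}

For an example of (b), let $P$ be the free product of $2n$ groups of order $2$ modulo any term of its lower central series after the first. Let $S_n$ permute the factors in two natural orbits. Take $G'=P\rtimes S_n$, and let $G$ be the kernel of the character which is $-1$ on the $2n$ generators and on the transpositions. Both $n$ and the class of $P$ are arbitrary.

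The theorem also covers every GI-extension with $b\ge1$ and $G'/N\cong S_3$. Indeed two elements of $c$ lying over different transpositions generate a dihedral group, and this contains a suitable $Q\cong S_3$. One such pair is the binary octahedral group $G$ inside its central product with $C_4$, where $b=1$ and $N$ is the GI-extension of $Q_8$ studied in \cite{A}. Bhargava's pairs $(S_n,S_n\times C_2)$ are recovered by taking $Q$ to be the graph of the sign character.

\medskip
\textbf{Remark:} Wood's conjecture is left open here when $b=0$, when $b=1$ and too few seeds are known, and when $b\ge2$ and no seed is known. The first case includes $G=C_{14}$, which is a question about $7$-torsion in class groups. The second includes $G\times C_2$ for every nonabelian simple group $G$, where the conjecture implies that $G$ is a Galois group over $\Q$.

\end{document}
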